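\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Vol}{\mathrm{Vol}}

\title{A Greedy Proof of Optimal Sparsification\\ for Minkowski Sums and Sums of Seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu, Brakensiek, Chen, Putterman, Reis and Zhang showed that a $d$-dimensional Minkowski sum of centrally symmetric convex sets is approximated, within a factor $1\pm\eps$, by a reweighted sum of $O(d/\eps^2)$ of its summands. We give a short, self-contained proof of this theorem, with the explicit bound $25d/\eps^2$.

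The summands are chosen one at a time, guided by the potential $\int e^{-g^*}$, where $g^*$ is a Legendre transform of the current error. The analysis rests on two changes of variables, a translation and a dilation. It uses no mixed volumes, hypercontractivity, symmetrization or partial coloring. The known consequences for seminorms, hypergraph cuts and symmetric submodular functions follow with the same constant.
\end{abstract}

\section{Introduction}

To sparsify a sum of nonnegative functions is to discard most of its terms and reweight the others, so that every value of the sum changes by a factor of at most $1\pm\eps$. Two classical instances are the cut function of a graph \cite{BK96} and the norm $x\mapsto\|Ax\|_1$ \cite{Tal90}. In $n$ variables, random sampling handles both with $O(n\log n/\eps^2)$ terms.

For quadratic forms, Batson, Spielman and Srivastava \cite{BSS12} removed the logarithm by selecting terms greedily. For $\ell_1$ norms it was removed only in 2026, by Reis and Rothvoss \cite{RR26}, who combined volume estimates with discrepancy theory. Their method was carried over to abelian Cayley graphs in \cite{BKMT26}, and to arbitrary sums of seminorms by Basu, Brakensiek, Chen, Putterman, Reis and Zhang \cite{BBC+26}.

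A parallel line of work treats sums in a cone that has a $\theta$-self-concordant barrier. Following Saunderson \cite{Sau25}, Liu \cite{Liu26} obtained sparsifiers with $O(\theta/\eps^2)$ terms, and Friedland \cite{Fri26} gave a variational proof. (We rely on \cite{Fri26} for the statement of Liu's theorem.) To apply these results to seminorms, one would first have to supply a suitable barrier with $\theta=O(n)$. The only earlier proof for general seminorms that we know of is that of \cite{BBC+26}.

Here we show that greedy selection already suffices for seminorms, once the right potential is chosen.

\subsection{Our Results}

Throughout, convex sets are nonempty, and $h_K(u)=\max_{y\in K}\ip{y,u}$ is the support function of a compact convex set $K$. We reprove the main theorem of \cite{BBC+26} in full, with an explicit constant.

\begin{theorem}[Sparsifying Minkowski Sums]\label{thm:main}
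Let $C_1,\dots,C_m$ be compact, convex, centrally symmetric subsets of a finite-dimensional real vector space $E$. Write $C=C_1+\dots+C_m$ and $d=\dim\mathrm{span}(C)$. Given $0<\eps<1$, one can find $\lambda_1,\dots,\lambda_m\ge0$, at most $25d/\eps^2$ of them nonzero, with
\begin{equation}\label{eq:main}
(1-\eps)\sum_{i=1}^m h_{C_i}(u)\le\sum_{i=1}^m\lambda_ih_{C_i}(u)\le(1+\eps)\sum_{i=1}^m h_{C_i}(u)\qquad\text{for all }u\in E.
\end{equation}
Equivalently, $(1-\eps)C\subseteq\sum_i\lambda_iC_i\subseteq(1+\eps)C$.
\end{theorem}

As in \cite{BBC+26}, this yields linear-size sparsifiers for sums of seminorms, hypergraph cuts and sums of symmetric submodular functions, improving the earlier bounds of \cite{JLLS23,CKN20} by logarithmic factors. We have not optimized the constant. The construction is deterministic, but it involves a net of exponential size, and we make no claim about efficiency.

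\subsection{Technical Overview}

\paragraph{The Route of \cite{BBC+26}.}
The original proof has five stages.
\begin{enumerate}
\item A differentiation formula of Bol and Matheron, together with monotonicity of mixed volumes, shows that the volume of a Minkowski difference is convex in each weight.
\item A lemma of \cite{RR26}, proved by hypercontractivity, deduces that many perturbations of the weights have one-sided error.
\item The symmetrization theorem of \cite{RR26} passes from one-sided to two-sided error.
\item A partial coloring theorem finds a perturbation that deletes a quarter of the terms.
\item The deletion is repeated, and the errors of the rounds are summed.
\end{enumerate}
We keep a version of the convexity in the first stage, prove it directly, and need none of the other four.

\paragraph{Adding One Term at a Time.}
Take a finite net $U$ of directions, scaled so that $\sum_ih_{C_i}=1$ on $U$. The goal is a sparse combination of the $h_{C_i}$ that is nearly constant on $U$. We assign to an error function $g:U\to\R$ the potential
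\[
\Phi(g)=\int_{\R^d}\exp\Big(-\max_{u\in U}\big(\ip{z,u}-g(u)\big)\Big)\,dz .
\]
The proof consists of three short lemmas about $\Phi$.
\begin{itemize}
\item Along a support function, $\Phi$ lies above its tangent line, in both directions and for steps of any length (Lemma~\ref{lem:tangent}).
\item Hence we can add a multiple of one $h_{C_i}$ to $g$ and subtract a constant $\eta$, while $\Phi(g)$ and $\Phi(-g)$ each lose a factor of at most $e^{\eta^2}$ (Lemma~\ref{lem:step}).
\item If $g$ is even, one of $\Phi(g),\Phi(-g)$ is at most $4^de^{-\|g\|_\infty/2}\,\Phi(0)$ (Lemma~\ref{lem:detect}).
\end{itemize}
After $N$ steps, a combination of $N$ terms therefore equals $N\eta\pm O(N\eta^2+d)$ on $U$. It remains to take $\eta\approx\eps$ and $N\approx d/\eps^2$. The size of $U$ never enters.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the potential, Section~\ref{sec:tangent} proves the tangent inequality, and Section~\ref{sec:build} proves Theorem~\ref{thm:main}. Sections~\ref{sec:seminorm} and~\ref{sec:apps} record the consequences.

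\subsection{Acknowledgments}

Three ingredients come from earlier work. Greedy selection against an upper and a lower potential, with the next index found by averaging, is the method of \cite{BSS12}. Our version is close to the reformulation of Allen-Zhu, Liao and Orecchia \cite{ALO15}.

The insight that volume is convex along a summand is due to \cite{RR26} for segments and to \cite{BBC+26} in general. Lemma~\ref{lem:tangent} is an integrated form of it, because
\[
\Phi(g)=\int_{\R}e^{-r}\,\Vol_d\{z:\ip{z,u}\le g(u)+r\text{ for all }u\in U\}\,dr .
\]
We do not use this identity or their results.

Finally, the functional $\int e^{-g^*}$ and its first variation are standard in the theory of moment measures \cite{BB13,CK15}. Our contribution is to use this functional as a sparsification potential, together with the direct analysis below.

\section{Convex Geometry Preliminaries}\label{sec:prelim}

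\subsection{Support Functions}

We use only textbook properties of support functions \cite[Section~1.7]{Sch14}. For compact convex $K,L$ and $t\ge0$ we have $h_{K+L}=h_K+h_L$ and $h_{tK}=th_K$, and $K\subseteq L$ holds exactly when $h_K\le h_L$. This gives the equivalence of the two conclusions of Theorem~\ref{thm:main}. If $K=-K$, then $0\in K$ and $h_K$ is a seminorm, so it is even and nonnegative. If $K$ also spans the space, then $h_K$ is a norm.

\subsection{The Potential}

Let $d\ge1$, and let $U\subseteq\R^d$ be a finite set that spans $\R^d$ and satisfies $U=-U$. Then $\|z\|_U=\max_{u\in U}\ip{z,u}$ is a norm. For $g:U\to\R$, put $\|g\|_\infty=\max_{u\in U}|g(u)|$ and
\[
g^*(z)=\max_{u\in U}\big(\ip{z,u}-g(u)\big),\qquad \Phi(g)=\int_{\R^d}e^{-g^*(z)}\,dz .
\]
Directly from the definitions,
\begin{equation}\label{eq:basic}
g^*(z)\ge\|z\|_U-\|g\|_\infty\qquad\text{and}\qquad\Phi(g+c)=e^c\,\Phi(g)\quad(c\in\R).
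\end{equation}
The first relation shows that $0<\Phi(g)<\infty$. Define the \emph{cell} of $u\in U$ and its \emph{mass} by
\[
R_g(u)=\{z\in\R^d: g^*(z)=\ip{z,u}-g(u)\},\qquad \mu_g(u)=\int_{R_g(u)}e^{-g^*(z)}\,dz .
\]
The cells cover $\R^d$, and the intersection of two of them lies in a hyperplane. So almost every $z$ belongs to exactly one cell, and $p_g(u)=\mu_g(u)/\Phi(g)$ is a probability distribution on $U$.

\section{A Tangent Lemma}\label{sec:tangent}

The next lemma is where the convexity of the summands enters the construction. It is important that $t$ may be negative.

\begin{lemma}\label{lem:tangent}
Let $K\subseteq\R^d$ be a compact convex set containing $0$, and let $f$ be the restriction of $h_K$ to $U$. For every $g:U\to\R$ and every $t\in\R$,
\[
\Phi(g+tf)\ge\Big(1+t\E_{u\sim p_g}f(u)\Big)\,\Phi(g).
\]
\end{lemma}

The point is that adding a support function increases the mass of every cell.

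\begin{claim}\label{clm:mass}
For every $g:U\to\R$, $u\in U$ and $s\ge0$, we have $\mu_{g+sf}(u)\ge\mu_g(u)$.
\end{claim}

\begin{proof}
Choose $y\in K$ with $\ip{y,u}=f(u)$. Since $y\in K$, we have $\ip{y,v}\le f(v)$ for all $v\in U$. So for $z\in R_g(u)$ and $v\in U$,
\[
\ip{z+sy,v}-g(v)-sf(v)\le\ip{z,v}-g(v)\le g^*(z),
\]
with equality throughout when $v=u$. This says that $(g+sf)^*(z+sy)=g^*(z)$ and that $z+sy\in R_{g+sf}(u)$. Thus the translation $z\mapsto z+sy$ maps $R_g(u)$ into $R_{g+sf}(u)$ and preserves the integrand.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Let $\varphi(t)=\Phi(g+tf)$. If $z$ lies in just one cell $R_g(u)$, then $(g+tf)^*(z)=g^*(z)-tf(u)$ for all small $|t|$. Also $|(g+tf)^*-g^*|\le|t|\,\|f\|_\infty$ everywhere, so for $0<|t|\le1$ the difference quotients of the integrand are dominated by $e^{\|f\|_\infty}e^{-g^*}$. Dominated convergence gives $\varphi'(0)=\sum_uf(u)\mu_g(u)$. Applying this to $g+tf$ in place of $g$, we get
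\[
\varphi'(t)=\sum_{u\in U}f(u)\,\mu_{g+tf}(u)\qquad(t\in\R).
\]
Since $f\ge0$, Claim~\ref{clm:mass} shows that $\varphi'$ is nondecreasing. Hence $\varphi(t)\ge\varphi(0)+t\varphi'(0)$, which is the lemma.
\end{proof}

\section{Building the Sparsifier Greedily}\label{sec:build}

\subsection{The Greedy Step}

\begin{lemma}\label{lem:step}
Let $h_1,\dots,h_m$ be the restrictions to $U$ of the support functions of compact convex sets containing $0$, and suppose that $\sum_ih_i=1$ on $U$. For every $g:U\to\R$ and $0<\eta\le1/2$, there are $i\in[m]$ and $t>0$ such that $\tilde g=g+th_i-\eta$ satisfies
\[
\Phi(\tilde g)\ge e^{-\eta^2}\Phi(g)\qquad\text{and}\qquad\Phi(-\tilde g)\ge e^{-\eta^2}\Phi(-g).
\]
\end{lemma}

\begin{proof}
Put $a_i=\E_{u\sim p_g}h_i(u)$ and $b_i=\E_{u\sim p_{-g}}h_i(u)$. These numbers are nonnegative and $\sum_ia_i=\sum_ib_i=1$, so some $i$ has $a_i>0$ and $b_i\le a_i$. Take $t=\eta/a_i$. By \eqref{eq:basic} and Lemma~\ref{lem:tangent},
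\begin{align*}
\Phi(\tilde g)&=e^{-\eta}\,\Phi(g+th_i)\ge e^{-\eta}(1+ta_i)\,\Phi(g)=e^{-\eta}(1+\eta)\,\Phi(g),\\
\Phi(-\tilde g)&=e^{\eta}\,\Phi(-g-th_i)\ge e^{\eta}(1-tb_i)\,\Phi(-g)\ge e^{\eta}(1-\eta)\,\Phi(-g).
\end{align*}
To finish, use $1+x\ge e^{x-x^2}$, valid for $|x|\le1/2$, at $x=\pm\eta$.
\end{proof}

\subsection{Bounding the Error by the Potential}

The dimension enters only through the next lemma, which also explains the need for central symmetry.

\begin{lemma}\label{lem:detect}
If $g:U\to\R$ is even, then $\min\{\Phi(g),\Phi(-g)\}\le4^d\,e^{-\|g\|_\infty/2}\,\Phi(0)$.
\end{lemma}

\begin{proof}
Let $M=\|g\|_\infty$. Replacing $g$ by $-g$ if necessary, we may assume that $g(u)=g(-u)=-M$ for some $u\in U$. Then $g^*(z)\ge|\ip{z,u}|+M\ge M$. By \eqref{eq:basic}, also $g^*(z)\ge\|z\|_U-M$. Averaging these bounds with weights $3/4$ and $1/4$ gives $g^*(z)\ge M/2+\|z/4\|_U$. Therefore
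\[
\Phi(g)\le e^{-M/2}\int_{\R^d}e^{-\|z/4\|_U}\,dz=4^d\,e^{-M/2}\,\Phi(0).\qedhere
\]
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $d=0$, take all $\lambda_i=0$. Otherwise, every $C_i$ contains $0$ and hence lies in $C$. So $h_{C_i}(u)$ depends only on the orthogonal projection of $u$ to $\mathrm{span}(C)$, and we may assume $E=\mathrm{span}(C)=\R^d$. Write $h_i=h_{C_i}$. Then $h=\sum_ih_i=h_C$ is a norm.

Its unit sphere $\Sigma=\{x:h(x)=1\}$ is compact. Choose a finite $U\subseteq\Sigma$ such that every $x\in\Sigma$ has some $u\in U$ with $h(x-u)\le\eps/100$. Enlarge $U$ within $\Sigma$ so that it spans $\R^d$ and $U=-U$. Set
\[
\eta=\eps/4,\qquad N=\lceil24d/\eps^2\rceil\le25d/\eps^2 .
\]

Start from the zero function on $U$ and apply Lemma~\ref{lem:step} $N$ times. We obtain indices $i_k$ and numbers $t_k>0$ such that the even function
\[
g=\sum_{k=1}^Nt_kh_{i_k}-N\eta
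\]
satisfies $\min\{\Phi(g),\Phi(-g)\}\ge e^{-N\eta^2}\Phi(0)$. Comparing with Lemma~\ref{lem:detect} gives
\[
\|g\|_\infty\le2N\eta^2+2d\ln4 .
\]
Let $\lambda_i=\frac1{N\eta}\sum_{k:\,i_k=i}t_k$, so that at most $N$ of the $\lambda_i$ are nonzero. For $u\in U$, the seminorm $F=\sum_i\lambda_ih_i$ satisfies
\[
|F(u)-1|=\frac{|g(u)|}{N\eta}\le2\eta+\frac{2d\ln4}{N\eta}\le\Big(\frac12+\frac{\ln4}{3}\Big)\eps\le0.97\,\eps .
\]

It remains to pass from $U$ to $\Sigma$. Let $\gamma=\max_{x\in\Sigma}|F(x)-1|$, so that $F\le(1+\gamma)h$ by homogeneity. For $x\in\Sigma$ and a point $u\in U$ with $h(x-u)\le\eps/100$,
\[
|F(x)-1|\le|F(u)-1|+F(x-u)\le0.97\,\eps+(1+\gamma)\eps/100 .
\]
Hence $0.99\,\gamma\le0.98\,\eps$, and so $\gamma\le\eps$. By homogeneity, this is \eqref{eq:main}.
\end{proof}

\section{Deriving Seminorm Sparsifiers}\label{sec:seminorm}

The deductions in this section and the next follow \cite{BBC+26}. In all of them $0<\eps<1$.

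\begin{corollary}\label{cor:seminorm}
For any seminorms $f_1,\dots,f_m$ on $\R^n$ there are weights $\lambda_i\ge0$, at most $25n/\eps^2$ of them nonzero, such that $(1-\eps)\sum_if_i\le\sum_i\lambda_if_i\le(1+\eps)\sum_if_i$ on $\R^n$.
\end{corollary}

\begin{proof}
The set $C_i=\{y:\ip{y,x}\le f_i(x)\text{ for all }x\}$ is compact, convex and centrally symmetric, and $h_{C_i}=f_i$ by the Hahn--Banach theorem. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Hypergraph Cuts}

A set $S$ of vertices \emph{cuts} a hyperedge $e$ if $e$ meets both $S$ and its complement.

\begin{corollary}
Every hypergraph on $n$ vertices with nonnegative weights has a nonnegative reweighting, supported on at most $25n/\eps^2$ hyperedges, that preserves the total weight cut by each vertex set within a factor $1\pm\eps$.
\end{corollary}

\begin{proof}
For a nonempty hyperedge $e$ of weight $w_e$, consider the seminorm $w_e\max_{a,b\in e}|x_a-x_b|$. At $x=\mathbf 1_S$ it equals $w_e$ if $S$ cuts $e$, and $0$ otherwise. Apply Corollary~\ref{cor:seminorm}.
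\end{proof}

\subsection{Symmetric Submodular Functions}

Write $y(S)=\sum_{j\in S}y_j$. We use the following classical result.

\begin{fact}[Edmonds \cite{Edm70}]\label{fact:edmonds}
If $f:2^{[n]}\to\R$ is submodular and $f(\varnothing)=0$, then
\[
B(f)=\{y\in\R^n: y([n])=f([n]),\ y(S)\le f(S)\text{ for all }S\subseteq[n]\}
\]
is a nonempty polytope, and $\max_{y\in B(f)}y(S)=f(S)$ for every $S\subseteq[n]$.
\end{fact}

\begin{corollary}
Let $f_1,\dots,f_m:2^{[n]}\to\R_{\ge0}$ be submodular, with $f_i(S)=f_i([n]\setminus S)$ for all $S$. There are weights $\lambda_i\ge0$, at most $25n/\eps^2$ of them nonzero, such that $(1-\eps)\sum_if_i\le\sum_i\lambda_if_i\le(1+\eps)\sum_if_i$ on $2^{[n]}$.
\end{corollary}

\begin{proof}
Let $c_i=f_i(\varnothing)$. Every $y\in B(f_i-c_i)$ has $y([n])=0$, and so $-y(S)=y([n]\setminus S)\le f_i(S)-c_i$. Thus $C_i=B(f_i-c_i)\times[-c_i,c_i]\subseteq\R^{n+1}$ is centrally symmetric, and all the $C_i$ lie in one subspace of dimension $n$. By Fact~\ref{fact:edmonds}, $h_{C_i}(\mathbf 1_S,1)=f_i(S)$. Apply Theorem~\ref{thm:main}.
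\end{proof}

\begin{thebibliography}{BKMT26}

\bibitem[ALO15]{ALO15}
Z.~Allen-Zhu, Z.~Liao, and L.~Orecchia.
Spectral sparsification and regret minimization beyond matrix multiplicative updates.
In \emph{STOC}, 2015.

\bibitem[BB13]{BB13}
R.~J. Berman and B.~Berndtsson.
Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties.
\emph{Ann. Fac. Sci. Toulouse Math.}, 22, 2013.

\bibitem[BBC+26]{BBC+26}
A.~Basu, J.~Brakensiek, Y.~Chen, A.~Putterman, V.~Reis, and Z.~Zhang.
Optimal sparsifiers for Minkowski sums and sums of seminorms.
ECCC TR26-132 and arXiv, 2026.

\bibitem[BK96]{BK96}
A.~A. Bencz\'ur and D.~R. Karger.
Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time.
In \emph{STOC}, 1996.

\bibitem[BKMT26]{BKMT26}
A.~Basu, P.~K. Kothari, R.~Meka, and S.~Tudose.
Optimal sparsifiers for abelian Cayley graphs.
arXiv:2607.08261, 2026.

\bibitem[BSS12]{BSS12}
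J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM J. Comput.}, 41(6):1704--1721, 2012.

\bibitem[CK15]{CK15}
D.~Cordero-Erausquin and B.~Klartag.
Moment measures.
\emph{J. Funct. Anal.}, 268, 2015.

\bibitem[CKN20]{CKN20}
Y.~Chen, S.~Khanna, and A.~Nagda.
Near-linear size hypergraph cut sparsifiers.
In \emph{FOCS}, 2020.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 1970.

\bibitem[Fri26]{Fri26}
O.~Friedland.
Variational sparsification, functional Helly theorems, and distance to the cube.
arXiv:2610.36917, 2026.

\bibitem[JLLS23]{JLLS23}
A.~Jambulapati, J.~R. Lee, Y.~P. Liu, and A.~Sidford.
Sparsifying sums of norms.
In \emph{FOCS}, 2023.

\bibitem[Liu26]{Liu26}
Y.~Liu.
Linear-size sparsification from self-concordant barriers.
Hexagon preprint hexagon:2611.00696v1, 2026.

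\bibitem[RR26]{RR26}
V.~Reis and T.~Rothvoss.
Linear-size $\ell_1$ sparsifiers.
arXiv:2606.28147, 2026.

\bibitem[Sau25]{Sau25}
J.~Saunderson.
Sparsification of sums with respect to convex cones.
arXiv:2512.21812, 2025.

\bibitem[Sch14]{Sch14}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Cambridge University Press, second edition, 2014.

\bibitem[Tal90]{Tal90}
M.~Talagrand.
Embedding subspaces of $L_1$ into $\ell_1^N$.
\emph{Proc. Amer. Math. Soc.}, 108, 1990.

\end{thebibliography}

\end{document}
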